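\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \C {{\mathbb C}}
\def \T {{\rm Tr}}
\def \e {\epsilon_p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf Non-dual-bent functions can induce association schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The preimage sets of many bent functions in odd characteristic form an association scheme, in some cases after a
refinement. The known general constructions of such schemes depend on the dual function being bent, and Pelen asked
whether non-dual-bent (vectorial) bent functions can give rise to association schemes at all. We show that they can,
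and that no refinement is needed. For every odd prime $p$, every $m\ge 7$ and infinitely many $n$, we construct a
vectorial bent function from $\F_p^n$ to $\F_p^m$ whose preimage sets form a symmetric association scheme with $p^m$
classes, although none of its components has a bent dual. We then prove that this cannot happen for $m=1$: if the
preimage sets of a bent function in dimension $n\ge 5$ form an association scheme, then the function is weakly regular.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $\e=e^{2\pi i/p}$, and $V_n$ is a vector space of dimension $n$ over $\F_p$ with a
nondegenerate inner product $\langle\,,\rangle$. A function $f:V_n\rightarrow\F_p$ is {\it bent} if its
{\it Walsh transform}
\[ \widehat{f}(b)=\sum_{x\in V_n}\e^{f(x)-\langle b,x\rangle} \]
has absolute value $p^{n/2}$ everywhere. In this case (see \cite{hk})
\begin{equation}
\label{dual}
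\widehat{f}(b)=\mu(b)\,\xi\,p^{n/2}\,\e^{f^*(b)},\qquad \mu(b)\in\{1,-1\},
\end{equation}
where $\xi=1$ if $p^n\equiv 1\bmod 4$ and $\xi=i$ otherwise. This determines the sign $\mu$ and the {\it dual}
$f^*:V_n\rightarrow\F_p$. One calls $f$ {\it weakly regular} if $\mu$ is constant, and {\it regular} if $\mu\xi=1$.
Following \cite{cmp13}, $f$ is {\it dual-bent} if $f^*$ is bent, and {\it non-dual-bent} otherwise. Weakly regular
functions are dual-bent. Infinite families of non-dual-bent functions were first given in \cite{cmp16}.
A function $F:V_n\rightarrow\F_p^m$ is {\it vectorial bent} if its {\it components} $c\cdot F$,
$0\ne c\in\F_p^m$, are all bent.

The {\it preimage partition} $\Omega_F$ of $V_n$ consists of $\{0\}$ and the nonempty sets
$F^{-1}(x)\setminus\{0\}$, $x\in\F_p^m$. We say that $F$ {\it induces an association scheme} if the relations
$x-y\in D$, $D\in\Omega_F$, form an association scheme on $V_n$. This can be tested with characters. Put $b$ and $b'$
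in the same block of the {\it dual partition} $\widehat{\Omega}_F$ if
\[ \sum_{x\in D}\e^{-\langle b,x\rangle}=\sum_{x\in D}\e^{-\langle b',x\rangle}\quad\mbox{for all }D\in\Omega_F. \]
Then $\{0\}$ is a block of $\widehat{\Omega}_F$, and we will use the following criterion, see \cite{gl,ze}:
\begin{equation}
\label{crit}
|\widehat{\Omega}_F|\ge|\Omega_F|,\ \mbox{ with equality if and only if $F$ induces an association scheme.}
\end{equation}

Association schemes have been obtained from increasingly general bent functions:
\begin{enumerate}
\item from the preimage sets of weakly regular bent functions with a homogeneity property, see \cite{ptfl},
\item from the preimage sets of vectorial dual-bent functions (in the sense of \cite{cmp18}), see \cite{wfwy},
\item from certain dual-bent functions which are not weakly regular, by refining the preimage sets according to the
signs of Walsh coefficients, see \cite{op,wwf},
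\item from vectorial generalized Maiorana-McFarland functions with non-weakly regular components, again after a
refinement, see \cite{pelen}.
\end{enumerate}
These constructions depend on the duals being bent. In \cite[Section 7]{pelen}, Pelen states as an open problem
whether non-dual-bent (vectorial) bent functions can give rise to association schemes at all.

Every function is constant on the blocks of some scheme, for instance the one whose blocks are single points. We
therefore read the question in its strictest form, and ask that the preimage partition itself be a scheme. Our aim is
to show that the answer is then positive for vectorial functions and negative for functions into $\F_p$.
In Section \ref{sec2} we construct Maiorana-McFarland functions for which passing to the dual permutes the components
in a prescribed way. In Section \ref{sec3} we relabel the preimage sets of such a function. This keeps the scheme and,
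for a suitable labeling, makes every component non-dual-bent. In Section \ref{sec4} we prove the negative result for
$m=1$.

\section{Maiorana-McFarland functions with prescribed duals}
\label{sec2}

We write $C=\F_p^m$ and call a permutation $\sigma$ of $C$ {\it homogeneous} if $\sigma(rc)=r\sigma(c)$ for all
$r\in\F_p$, $c\in C$. Our construction covers a finite field by multiples of one finite configuration whose points
lie in distinct cyclotomic classes. This is the method which Wilson \cite{w} introduced for difference families.

Let $r_1,\ldots,r_\nu\in\F_q$ be distinct and let $\mathcal{T}=\F_q\setminus\{-r_1,\ldots,-r_\nu\}$. By Weil's bound
\cite[Theorem 5.41]{ln}, multiplicative characters $\chi_1,\ldots,\chi_\nu$ of $\F_q$ which are not all trivial satisfy
\begin{equation}
\label{weil}
\Big|\sum_{t\in\mathcal{T}}\prod_{i=1}^\nu\chi_i(t+r_i)\Big|\le\nu\sqrt{q}.
\end{equation}
We need two standard consequences.
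\begin{lemma}
\label{cyc}
\begin{itemize}
\item[(i)] If $q>4\nu^2$ and the integers $g_1,\ldots,g_\nu$ are not all divisible by $q-1$, then
$\prod_i(t+r_i)^{g_i}$ is not constant on $\mathcal{T}$.
\item[(ii)] If $q>4\nu^{2\nu+2}$ and $K_1,\ldots,K_\nu$ are cosets of a subgroup $K$ of index $\nu$ in $\F_q^*$, then
there is a $t\in\F_q$ with $t+r_i\in K_i$ for all $i$.
\end{itemize}
\end{lemma}
{\it Proof.}
For (i) take $\chi_i=\chi^{g_i}$, where $\chi$ has order $q-1$. If the product were constant, the sum in
$(\ref{weil})$ would have absolute value $q-\nu>\nu\sqrt{q}$. For (ii) expand the indicator function of each $K_i$ in
the characters which are trivial on $K$. By $(\ref{weil})$, the number of suitable $t$ is at least
$\nu^{-\nu}(q-\nu)-\nu\sqrt{q}>0$. \hfill$\Box$

\begin{proposition}
\label{AB}
Let $\sigma$ be a homogeneous permutation of $C$. For infinitely many powers $Q$ of $p$ there are $\F_p$-linear maps
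$A_y,B_w:C\rightarrow\F_Q$, $y,w\in\F_Q$, such that for all nonzero $c\in C$
\begin{equation}
\label{inv}
w=A_y(c)\quad\Longleftrightarrow\quad y=B_w(\sigma(c)).
\end{equation}
Moreover $A_{ry}=r^{-1}A_y$ for all $r\in\F_p^*$.
\end{proposition}
{\it Proof.}
Identify $C$ with $\F_{p^m}$. Let $P$ be a set of representatives of $\F_{p^m}^*/\F_p^*$, let $\nu=|P|$, and fix a
power $q$ of $p^m$ with $q>4\nu^2$. The elements $c^{p-1}$, $c\in P$, are distinct. Since $\sigma$ is homogeneous,
$\sigma(P)$ is also a set of representatives, so the elements $\sigma(c)^{p-1}$, $c\in P$, are the same ones in
another order. Put $\mathcal{T}=\F_q\setminus\{-c^{p-1}:c\in P\}$. For $t\in\mathcal{T}$ the map
\[ \ell_t(c)=tc+c^p=c\,(t+c^{p-1}) \]
from $C$ to $\F_q$ is $\F_p$-linear and injective. Let $\Gamma=(\Z/(q-1)\Z)^P$ and $d=|\Gamma|$. For $g\in\Gamma$ we
define vectors $\alpha(g),\beta(g)\in(\F_q^*)^{\mathcal{T}}$ by
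\[ \alpha_t(g)=\prod_{c\in P}\ell_t(c)^{g_c},\qquad \beta_t(g)=\prod_{c\in P}\ell_t(\sigma(c))^{-g_c}. \]
If $g\ne g'$, then $\alpha_t(g)/\alpha_t(g')$ is not constant in $t$ by Lemma \ref{cyc}(i). Hence the vectors
$\alpha(g)$ are pairwise linearly independent, and so are the vectors $\beta(g)$.

We next map these vectors to distinct cyclotomic classes. By the pairwise independence,
\[ \prod_{g}(a'\cdot\alpha(g))\prod_{g\ne g'}
\big[(a'\cdot\alpha(g))(a''\cdot\alpha(g'))-(a'\cdot\alpha(g'))(a''\cdot\alpha(g))\big] \]
is a nonzero polynomial in the entries of $a'$ and $a''$. Over a large enough extension $\F_{q'}$ of $\F_q$ we can
therefore fix $a',a''$ such that the quotients $r_g=(a''\cdot\alpha(g))/(a'\cdot\alpha(g))$ are defined and distinct.
We choose $q'$ so large that the same can be done for the vectors $\beta(g)$.

Let $Q$ be a power of $q'$ with $Q\equiv 1\bmod d(p-1)$ and $Q>4d^{2d+2}$. There are infinitely many such $Q$,
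because $p$ does not divide $d(p-1)$. The subgroup $K$ of index $d$ in $\F_Q^*$ contains $\F_p^*$. By
Lemma \ref{cyc}(ii) there is a $\vartheta\in\F_Q$ such that, with $a=\vartheta a'+a''$, the elements
\[ w(g)=a\cdot\alpha(g)=(a'\cdot\alpha(g))(\vartheta+r_g),\qquad g\in\Gamma, \]
represent every coset of $K$ exactly once. In the same way we find $b\in\F_Q^{\mathcal{T}}$ such that the elements
$y(g)=b\cdot\beta(g)$ represent every coset exactly once.

Every nonzero $y$ can now be written uniquely as $\kappa^{-1}y(g)$, and every nonzero $w$ as $\kappa w(g)$, with
$\kappa\in K$ and $g\in\Gamma$. We put $A_0=B_0=0$ and
\[ A_{\kappa^{-1}y(g)}=\kappa\sum_{t\in\mathcal{T}}a_t\alpha_t(g)\,\ell_t,\qquad
B_{\kappa w(g)}=\kappa^{-1}\sum_{t\in\mathcal{T}}b_t\beta_t(g)\,\ell_t. \]
These maps are linear, and $A_{ry}=r^{-1}A_y$ because $\F_p^*\subseteq K$. Let $c=r\bar c$ with $r\in\F_p^*$ and
$\bar c\in P$. For $y=\kappa^{-1}y(g)$, let $g'$ be obtained from $g$ by adding $1$ to the coordinate $\bar c$. Then
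$\alpha_t(g')=\alpha_t(g)\ell_t(\bar c)$ and $\beta_t(g')\ell_t(\sigma(\bar c))=\beta_t(g)$. Thus $w=A_y(c)$ equals
$\kappa r\,w(g')$, and
\[ B_w(\sigma(c))=(\kappa r)^{-1}\sum_{t\in\mathcal{T}}b_t\beta_t(g')\,r\,\ell_t(\sigma(\bar c))=\kappa^{-1}y(g)=y. \]
This also holds for $y=0$. So $w\mapsto B_w(\sigma(c))$ is a left inverse of the map $y\mapsto A_y(c)$ on the finite
set $\F_Q$, which proves $(\ref{inv})$. \hfill$\Box$\\[.5em]
Let $V=\F_Q\times\F_Q$ with the inner product $\langle(u,w),(y,z)\rangle=\T(uy+wz)$, where $\T$ is the absolute trace.
Since $A_y$ and $B_w$ are linear, we can define $H,\tilde H:V\rightarrow C$ by
\[ c\cdot H(y,z)=\T(A_y(c)z),\qquad c\cdot\tilde H(u,w)=-\T(B_w(c)u)\qquad\mbox{for all }c\in C. \]
\begin{theorem}
\label{MM}
For all nonzero $c\in C$ and all $b,x\in V$ we have
\begin{equation}
\label{walshH}
\widehat{c\cdot H}(b)=Q\,\e^{\sigma(c)\cdot\tilde H(b)},\qquad
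\widehat{\sigma(c)\cdot\tilde H}(-x)=Q\,\e^{c\cdot H(x)}.
\end{equation}
Both $H$ and $\tilde H$ map $V\setminus\{0\}$ onto $C$, and $H$ induces a symmetric association scheme with $p^m$
classes.
\end{theorem}
{\it Proof.}
By $(\ref{inv})$,
\[ \widehat{c\cdot H}(u,w)=\sum_{y\in\F_Q}\e^{-\T(uy)}\sum_{z\in\F_Q}\e^{\T((A_y(c)-w)z)}
=Q\,\e^{-\T(uB_w(\sigma(c)))}. \]
This is the first formula, and the second follows by Fourier inversion. For $j\in C$ and $b\in V$ we have
\begin{equation}
\label{fibre}
\sum_{x\in H^{-1}(j)}\e^{-\langle b,x\rangle}=p^{-m}\sum_{c\in C}\e^{-c\cdot j}\,\widehat{c\cdot H}(b).
\end{equation}
With $b=0$ we get $|H^{-1}(j)|\ge p^{-m}(Q^2-p^mQ)>1$, since $Q>2p^m$. The same estimate holds for $\tilde H$.
In particular $|\Omega_H|=p^m+1$.

For $b\ne 0$ the term $c=0$ in $(\ref{fibre})$ vanishes, so by $(\ref{walshH})$ the sum depends only on $j$ and
$\tilde H(b)$. Removing $x=0$ from its preimage set does not change this. Hence $|\widehat{\Omega}_H|\le p^m+1$, and
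$(\ref{crit})$ shows that $H$ induces a scheme. It is symmetric because $A_{-y}=-A_y$ gives $H(-x)=H(x)$.
\hfill$\Box$\\[.5em]
Let $T$ be the linear operator on the functions $C\rightarrow\C$ which sends the character $x\mapsto\e^{c\cdot x}$ to
the character $x\mapsto\e^{\sigma(c)\cdot x}$. A function with sum zero is a linear combination of nontrivial
characters, so $(\ref{walshH})$ has the following consequence.
\begin{corollary}
\label{transfer}
If $\varphi:C\rightarrow\C$ has sum zero, then for all $b,x\in V$
\begin{eqnarray*}
\sum_{x'\in V}\varphi(H(x'))\,\e^{-\langle b,x'\rangle} & = & Q\,(T\varphi)(\tilde H(b)), \\
\sum_{b'\in V}\varphi(\tilde H(b'))\,\e^{\langle b',x\rangle} & = & Q\,(T^{-1}\varphi)(H(x)).
\end{eqnarray*}
\end{corollary}

\section{Association schemes from non-dual-bent functions}
\label{sec3}

If $\pi$ is a permutation of $C$, then $\pi\circ H$ has the same preimage partition as $H$. By
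Corollary \ref{transfer}, whether its components and their duals are bent can be decided on the small space $C$. It
remains to choose $\sigma$ and $\pi$.

For $\sigma$ we take a substitution of the form $(x,y)\mapsto(x,y+h(x))$. As in the proof of the semi-direct sum
theorem \cite[Theorem 1]{cmp16}, the Fourier transform in $y$ turns it into multiplication by
$\e^{\langle b,h(x)\rangle}$. We choose $h$ so that this multiplication replaces a quadratic form by a non-weakly
regular bent function.

Let $\eta$ be the quadratic character of $\F_p$. For $\lambda\in\F_p^*$ let
$G_\lambda=\sum_{x\in\F_p}\e^{\lambda x^2}$ be the Gauss sum, so that $G_\lambda^2=\eta(-1)p$. Let $\theta_0$ be a
nonsquare in $\F_p$, and let $\theta_y=1$ for $y\in\F_p^*$. On $\F_p^3$ we consider
\[ k(\beta)=\theta_{\beta_2}\beta_1^2+\beta_2\beta_3,\qquad k^*(v)=-\frac{v_1^2}{4\theta_{v_3}}-v_2v_3. \]
The function $k$ is an instance of the construction in \cite{cmm}, see also \cite[Proposition 1]{cmp16}. In the two
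sums below, the summation over $\beta_3$ forces $\beta_2=v_3$. Completing the square in $\beta_1$ then gives, for
$\lambda\in\F_p^*$,
\begin{eqnarray}
\label{k1}
\sum_{\beta\in\F_p^3}\e^{\lambda(k(\beta)-\beta\cdot v)} & = & pG_\lambda\,\eta(\theta_{v_3})\,\e^{\lambda k^*(v)}, \\
\label{k2}
\sum_{\beta\in\F_p^3}\eta(\theta_{\beta_2})\,\e^{\lambda(k(\beta)-\beta\cdot v)} & = & pG_\lambda\,\e^{\lambda k^*(v)}.
\end{eqnarray}
We define $\omega:\F_p\times\F_p^3\rightarrow\F_p$ by
\[ \omega(0,\beta)=0,\qquad \omega(\lambda,\lambda\beta)=\lambda\,(k(\beta)-\beta\cdot\beta)\quad\mbox{for }\lambda\ne 0. \]
Clearly $\omega(r\lambda,r\beta)=r\,\omega(\lambda,\beta)$ for all $r\in\F_p$. Let $S$ be the linear operator on the
functions $\F_p\times\F_p^3\rightarrow\C$ which multiplies the character
$(a,u)\mapsto\e^{\lambda a+\beta\cdot u}$ by the constant $\e^{\omega(\lambda,\beta)}$.
\begin{lemma}
\label{block}
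For $\lambda\in\F_p^*$ and $\delta\in\F_p^3$ let
\[ \varphi(a,u)=\e^{\lambda(a-\frac14u\cdot u+\delta\cdot u)},\qquad
\Phi(a,u)=\e^{\lambda(a+\delta\cdot\delta+k^*(2\delta-u))}. \]
Then $(S\varphi)(a,u)=\pm\Phi(a,u)$ for all $(a,u)$, but $|(S^{-1}\Phi)(0,2\delta)|\ne 1$.
\end{lemma}
{\it Proof.}
Put $v=2\delta-u$. By completing the square we see that the expansion of $\varphi$ in characters is
\[ \varphi(a,u)=G_\lambda^{-3}\sum_{\beta\in\F_p^3}\e^{\lambda(\beta-\delta)\cdot(\beta-\delta)}\,
\e^{\lambda a+\lambda\beta\cdot u}. \]
The operator $S$ multiplies the term of $\beta$ by $\e^{\lambda(k(\beta)-\beta\cdot\beta)}$. With $(\ref{k1})$ we obtain
\[ (S\varphi)(a,u)=G_\lambda^{-3}\,\e^{\lambda(a+\delta\cdot\delta)}\sum_{\beta\in\F_p^3}\e^{\lambda(k(\beta)-\beta\cdot v)}
=\eta(-\theta_{v_3})\,\Phi(a,u). \]
By $(\ref{k2})$, the expansion of $\Phi$ in characters is
\[ \Phi(a,u)=\frac{1}{pG_\lambda}\,\e^{\lambda(a+\delta\cdot\delta)}
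\sum_{\beta\in\F_p^3}\eta(\theta_{\beta_2})\,\e^{\lambda(k(\beta)+\beta\cdot(u-2\delta))}. \]
The operator $S^{-1}$ replaces $k(\beta)$ by $\beta\cdot\beta$ in this formula. As
$\sum_{y\in\F_p}\eta(\theta_y)\e^{\lambda y^2}=G_\lambda-2$, it follows that
\[ |(S^{-1}\Phi)(0,2\delta)|^2=\frac{|G_\lambda^2(G_\lambda-2)|^2}{p^3}=\frac{p+4-4\,{\rm Re}\,G_\lambda}{p}. \]
This is not $1$, because ${\rm Re}\,G_\lambda\in\{0,\pm\sqrt{p}\}$. \hfill$\Box$\\[.5em]
Now let $m\ge 5$ and $s=m-4$, and write $C=\F_p^s\times\F_p\times\F_p^3$. The map
\[ \sigma(\gamma_1,\ldots,\gamma_s,\lambda,\beta)=(\gamma_1+\omega(\lambda,\beta),\gamma_2,\ldots,\gamma_s,\lambda,\beta) \]
is a homogeneous permutation of $C$. Let $H$, $\tilde H$ and $T$ be as in Section \ref{sec2} for this $\sigma$. For
$c=(\gamma,\lambda,\beta)$ and $x=(e,a,u)$ we have $\sigma(c)\cdot x=c\cdot x+e_1\omega(\lambda,\beta)$. Hence $T$ acts
separately on the {\it layers} $\{e\}\times\F_p\times\F_p^3$, $e\in\F_p^s$, and on the layer $e$ it acts as $S^{e_1}$.

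To define $\pi$, choose a partition of $C$ into affine subspaces $X_e$, $e\in\F_p^s$, of dimension $4$, together with
affine bijections $L_e:\F_p\times\F_p^3\rightarrow X_e$. Put $z_e=L_e(1,0)-L_e(0,0)$. Then
\[ \pi(e,a,u)=\left\{\begin{array}{l@{\quad:\quad}l}
L_e(a-\frac14u\cdot u,\,u) & e_1=1, \\
L_e(a,u) & e_1\ne 1,
\end{array}\right. \]
is a permutation of $C$.
\begin{theorem}
\label{main}
The function $F=\pi\circ H:V\rightarrow\F_p^m$ is vectorial bent and induces a symmetric association scheme with $p^m$
classes. If $c\cdot z_e\ne 0$ for some $e$ with $e_1=1$, then the component $c\cdot F$ is non-dual-bent.
\end{theorem}
{\it Proof.}
As $\Omega_F=\Omega_H$, the statement on the scheme follows from Theorem \ref{MM}. Let $c\ne 0$ and
$\varphi(x)=\e^{c\cdot\pi(x)}$. Since $\pi$ is a permutation, $\varphi$ has sum zero. Call the layer $e$
{\it quadratic} if $e_1=1$ and $c\cdot z_e\ne 0$.

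On a quadratic layer, $\varphi$ is a $p$th root of unity times the first function in Lemma \ref{block}, with
$\lambda=c\cdot z_e$ and some $\delta$. There we let $\Phi$ be the same root of unity times the second function in the
lemma. On any other layer $c\cdot\pi$ is affine, so $\varphi$ is a $p$th root of unity times a character. There
$T\varphi$ is a $p$th root of unity times the same character, and we let $\Phi=T\varphi$. In this way we obtain a
function $\Phi=\e^{\psi}$, $\psi:C\rightarrow\F_p$, with $T\varphi=\pm\Phi$ at every point of $C$. By
Corollary \ref{transfer},
\[ \widehat{c\cdot F}(b)=\pm Q\,\e^{\psi(\tilde H(b))}\quad\mbox{for all }b\in V. \]
Hence $c\cdot F$ is bent, and its dual is $\psi\circ\tilde H$.

We claim that $\Phi$ has sum zero as well. On a layer where $\varphi$ is constant we have $\Phi=\varphi$, because
$\omega(0,0)=0$. On every other layer both functions have sum zero: they are multiples of a nontrivial character, or
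they are $\e^{\lambda a}$, $\lambda\ne 0$, times a function of $u$. This proves the claim, and
Corollary \ref{transfer} gives
\[ \widehat{\psi\circ\tilde H}(-x)=Q\,(T^{-1}\Phi)(H(x))\quad\mbox{for all }x\in V. \]
If there is a quadratic layer, then by Lemma \ref{block} it contains a point at which $|T^{-1}\Phi|\ne 1$. Since $H$
is surjective, $\psi\circ\tilde H$ is then not bent. \hfill$\Box$
\begin{example}
\label{ex}
Let $m\ge 5$ and $L_e(a,u)=(e,a,u)$. Then $\pi$ subtracts $\frac14u\cdot u$ from the coordinate $a$ if $e_1=1$, and
changes nothing else. All $p^m-p^{m-1}$ components $c=(\gamma,\lambda,\beta)$ with $\lambda\ne 0$ are non-dual-bent.
\end{example}
To reach every component we need subspaces $X_e$ which do not all lie in a class of parallel hyperplanes.
\begin{corollary}
\label{all}
For every odd prime $p$, every $m\ge 7$ and infinitely many $n$, there is a vectorial bent function from $\F_p^n$ to
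$\F_p^m$ which induces a symmetric association scheme with $p^m$ classes, and all of whose components are
non-dual-bent.
\end{corollary}
{\it Proof.}
By Theorem \ref{main} it suffices to choose $X_e$ and $L_e$ such that the vectors $z_e$ with $e_1=1$ span $C$. Write
$C=\F_p^s\times\F_p^4$, where now $s\ge 3$, and let $\iota_1,\ldots,\iota_s$ be the standard basis of $\F_p^s$, with
indices taken modulo $s$. The lines $\Lambda_j=\iota_{j+1}+\F_p\iota_j$ are pairwise disjoint. Indeed, if $\Lambda_j$
meets $\Lambda_l$ and $j\ne l$, then the coordinate $j+1$ forces $l=j+1$ and the coordinate $l+1$ forces $j=l+1$,
which is impossible for $s\ge 3$. Therefore $C$ is partitioned by the four-dimensional affine subspaces
\begin{itemize}
\item[-] $\Lambda_j\times\{r\}\times\F_p^3$, where $1\le j\le s$ and $r\in\F_p$, and
\item[-] $\{x\}\times\F_p^4$, where $x$ is one of the $p^s-sp\ge 4$ points on none of the lines.
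\end{itemize}
For each $j$ select one subspace of the first kind, together with its direction $(\iota_j,0)$. Select also four
subspaces of the second kind, together with directions which form a basis of $\{0\}\times\F_p^4$. The $m$ selected
directions form a basis of $C$. Since $p^{s-1}\ge s+4=m$, we can index the partition so that the selected subspaces
have $e_1=1$. For these we choose $L_e$ such that $z_e$ is the selected direction. \hfill$\Box$
\begin{remark}
All components of $H$ are regular, and in Corollary \ref{all} no component of $F$ is even dual-bent. Yet
$\Omega_F=\Omega_H$. So neither property of a vectorial bent function can be read from the scheme which it induces.
\end{remark}

\section{Bent functions into the prime field}
\label{sec4}

The preimage sets of a component $c\cdot F$ in Corollary \ref{all} are unions of blocks of a scheme. In this section
we show that they do not form a scheme themselves, and that this is a general fact.
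\begin{theorem}
\label{scalar}
Let $n\ge 5$. If a bent function $f:V_n\rightarrow\F_p$ induces an association scheme, then $f$ is weakly regular. In
particular $f$ is dual-bent.
\end{theorem}
{\it Proof.}
Put $N=p^n$ and $\Delta=(p-1)(\sqrt{N}+1)$. Since $\sqrt{N}\ge p^{5/2}$ and $p^{3/2}>p+1$, we have
\begin{equation}
\label{ineq}
\Delta+1+\sqrt{2N}<(p+1)\sqrt{N}-1<\frac{N-1}{p}.
\end{equation}
We first show that the nonzero blocks of $\widehat{\Omega}_f$ have almost equal sizes. For $c\in\F_p^*$ the function
$cf$ is bent, as $\widehat{cf}(cb)$ is a Galois conjugate of $\widehat{f}(b)$. Let $W_0=1$ and
$W_c=\widehat{cf}/\sqrt{N}$ for $c\ne 0$. These $p$ functions have absolute value $1$ and are constant on the blocks
of $\widehat{\Omega}_f$. For distinct $c,c'\in\F_p^*$, Fourier inversion and Parseval's identity give
\[ \sum_{b\in V_n}W_c(b)=\sqrt{N}\,\e^{cf(0)},\qquad
\sum_{b\in V_n}W_c(b)\overline{W_{c'}(b)}=\widehat{(c-c')f}(0). \]
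Both sums have absolute value $\sqrt{N}$. Let $A$ be the Gram matrix of the restrictions of $W_0,\ldots,W_{p-1}$ to
$V_n\setminus\{0\}$. Its diagonal entries are $N-1$, and its other entries have absolute value at most $\sqrt{N}+1$.
Hence its eigenvalues differ from $N-1$ by at most $\Delta$, and $A$ is positive definite by $(\ref{ineq})$. So
$\widehat{\Omega}_f$ has at least $p$ blocks besides $\{0\}$. By $(\ref{crit})$ it has exactly $p$, say
$E_1,\ldots,E_p$.

Let $M$ be the $p\times p$ matrix whose row $M_l$ lists the values of $W_0,\ldots,W_{p-1}$ on $E_l$, and let
$D={\rm diag}(|E_1|,\ldots,|E_p|)$. Then $A=\overline{M}^{\,T}DM$, hence $D^{-1}=MA^{-1}\overline{M}^{\,T}$ and
$|E_l|^{-1}=M_lA^{-1}\overline{M}_l^{\,T}$. As $M_l$ has squared length $p$, the number $p|E_l|$ lies between the
smallest and the largest eigenvalue of $A$. Thus
\begin{equation}
\label{sizes}
\sum_{l=1}^p\Big||E_l|-\frac{N-1}{p}\Big|\le\Delta.
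\end{equation}

The functions $\mu$ and $f^*$ in $(\ref{dual})$ are constant on each $E_l$. Let $\mu_l$ be the value of $\mu$ on $E_l$.
For $j\in\F_p$ let $t_j$ be the sum of the $\mu_l$ over the blocks $E_l$ on which $f^*=j$, and let $d_j$ be the sum of
$\mu(b)$ over all $b\in V_n$ with $f^*(b)=j$. Since $\sum_b\widehat{f}(b)=N\e^{f(0)}$, the element
$z=\sum_jd_j\e^j$ satisfies $z\bar z=N$, and so do all its conjugates. If $d$ denotes the mean of the $d_j$, then
Parseval's identity on $\F_p$ yields $p\sum_j(d_j-d)^2=(p-1)N$. Consequently $|d_j-d_{j'}|\le\sqrt{2N}$ for all
$j,j'$. We combine this with $(\ref{sizes})$, allowing $1$ for the term $b=0$, and get
\[ \frac{N-1}{p}\,|t_j-t_{j'}|\le\sqrt{2N}+1+\Delta. \]
By $(\ref{ineq})$, the integers $t_j$ all have the same value $t$. Now $pt=\mu_1+\cdots+\mu_p$ is a sum of $p$ signs,
hence odd and of absolute value at most $p$. It follows that $t=\pm 1$ and that $\mu_l=t$ for all $l$.

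Finally, $z\bar z=p^n$ shows that $1-\e$ divides $z$ in $\Z[\e]$. Hence $\sum_jd_j=t(N-1)+\mu(0)$ is divisible by $p$,
which forces $\mu(0)=t$. So $\mu$ is constant. \hfill$\Box$

\section{Concluding remarks}

The question in \cite{pelen} has a positive answer for every odd prime. The preimage sets of a vectorial bent function
can form an association scheme, without any refinement, even if no component has a bent dual. For functions into
$\F_p$ in dimension at least five the situation is the opposite: as a converse to the result in \cite{ptfl}, only weakly
regular functions induce a scheme. In particular some refinement, as used in \cite{op,wwf}, cannot be avoided for
non-weakly regular functions.

Some small parameters are not covered. We obtain non-dual-bent components for $m\ge 5$, and functions with only such
components for $m\ge 7$. We do not know whether either is possible for some smaller $m\ge 2$, and Theorem \ref{scalar}
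does not treat $n\le 4$. The dimensions $n$ which come from Proposition \ref{AB} are very large, so it would also be
interesting to find small examples.

\end{document}
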